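\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[defi]{Example}
\numberwithin{equation}{section}

\newcommand{\g}[1]{g^{(k)}_{#1}}
\newcommand{\tg}[1]{\widetilde{g}^{(k)}_{#1}}
\newcommand{\ks}[1]{s^{(k)}_{#1}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wo}{W^\circ}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
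\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}

\title{Rationality of Gromov--Witten varieties and\\ products of sums of $K$-$k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every nonempty three-point genus zero Gromov--Witten variety of a flag variety $G/P$ has a generically finite rational map onto an affine space whose degree is one ``extremal'' coefficient of the corresponding product in quantum cohomology. If this coefficient is $1$, then the variety is rational and its $K$-theoretic Gromov--Witten invariant is $1$, however large the other coefficients are. We also prove a reduction formula for these varieties up to stable birational equivalence. For $G=SL_{k+1}$ we obtain a theorem on arbitrary products $\tg{\la}\tg{\mu}$ of sums of $K$-$k$-Schur functions, of which Takigiku's Pieri formula and $k$-rectangle factorization are two special cases.
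\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $k\ge1$ and write $\Pk$ for the set of partitions with no part larger than $k$. The ring $\Z[h_1,\dots,h_k]$ has two bases indexed by $\Pk$: the $k$-Schur functions $\ks{\la}$ \cite{LM}, and the inhomogeneous $K$-$k$-Schur functions $\g{\la}$ \cite{LSS,Mo}. Through the bijection $\la\mapsto w_\la$ with the affine Grassmannian permutations, $\Pk$ inherits the strong order $\le$ and the left weak order $\le_L$. Takigiku \cite{Ta} studied the sums
\[
 \tg{\la}=\sum_{\nu\le\la}\g{\nu}
\]
and proved the two formulas
\begin{equation}\label{eq:Ta}
 \tg{\la}\,\tg{(r)}=\sum_\nu\g{\nu},\qquad
 \tg{\la}\,\tg{R_t}=\tg{R_t\cup\la}.
\end{equation}
Here $\nu$ runs over the strong order ideal generated by the weak strips of size $r$ over $\la$, and $R_t=(t^{k+1-t})$.

Our subject is the product of two arbitrary such sums (Theorem \ref{th:A}). We approach it through the birational geometry of spaces of rational curves, and the geometric results (Theorems \ref{th:cover} and \ref{th:red}) hold for every flag variety $G/P$.

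The functions $\ks{\la}$ represent the Schubert classes in the homology of the affine Grassmannian \cite{La08}, and the $\tg{\la}$ represent the structure sheaves of the Schubert varieties in its $K$-homology \cite{LSS,LLMS}. Kato \cite{Ka} proved the conjecture of \cite{LLMS} that identifies the latter ring, after localization, with the quantum $K$-theory of $G/B$. Raising operator formulas are given in \cite{BMS,IIN}, and equivariant Pieri rules in \cite{Brh,FGLX}. The structure constants have recently been shown to alternate in sign \cite{Pos1,Pos2}. Here we are concerned with their exact values.

Two features of \eqref{eq:Ta} indicate what to look for.

\begin{itemize}
\item \textit{Euler characteristics equal to one.}
By Kato's theorem, the coefficient of $\g{\nu}$ in $\tg{\la}\tg{\mu}$ is the Euler characteristic of the structure sheaf of a Gromov--Witten variety. In \eqref{eq:Ta} every nonzero coefficient is $1$, as it would be if these varieties were rational. Rationality was first used in quantum $K$-theory by Buch and Mihalcea \cite{BM}, for curves through three general points of a Grassmannian; see \cite{CP,BCMP} for other spaces. We need it for three arbitrary Schubert conditions.

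\item \textit{Coefficients equal to one in homology.}
The products $\ks{\la}\ks{(r)}$ and $\ks{\la}\ks{R_t}$ are multiplicity-free. For a multiplicity-free subvariety of $G/P$, theorems of Brion \cite{Br} and Knutson \cite{Kn} recover the class in $K$-theory from the class in homology. A general product has multiplicities. We shall see that they do no harm as long as one well-placed coefficient is $1$.
\end{itemize}

\subsection{Main results}

For $\la,\mu\in\Pk$ write
\[
 \ks{\la}\ks{\mu}=\sum_\ka c_\ka\,\ks{\ka},\qquad
 \tg{\la}\tg{\mu}=\sum_\nu m_\nu\,\g{\nu},
\]
and call $\ka$ a \emph{term} if $c_\ka\ne0$. Given a word $(i_1,\dots,i_m)$ and a subset $J=\{j_1<\dots<j_n\}$ of $[1,m]$, put $s_J=s_{i_{j_n}}\cdots s_{i_{j_1}}$. We say that $J$ \emph{precedes} $J'$ if the least element of their symmetric difference lies in $J$.

\begin{defi}\label{def:A}
Let $\nu\in\Pk$. Choose $\zeta\in\Pk$ lying above $\nu$ and above some term in the weak order, and write $w_\nu=s_{i_m}\cdots s_{i_1}w_\zeta$ with $m=|\zeta|-|\nu|$. Consider the subsets $J$ of size $|\zeta|-|\la|-|\mu|$ such that $s_Jw_\zeta=w_\ka$ for a term $\ka$. If there are any, the term given by the first of them is called \emph{extremal for $\nu$}.
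\end{defi}

Different choices may give different extremal terms, and any one of them can be used below.

\begin{theo}\label{th:A}
Let $\la,\mu,\nu\in\Pk$.
\begin{enumerate}
\item[\textup{(1)}] If no term $\ka$ satisfies $\ka\ge\nu$, then $m_\nu=0$. Otherwise every choice in Definition \ref{def:A} gives an extremal term $\ka$, and $\ka\ge\nu$.
\item[\textup{(2)}] If $c_\ka=1$ for one term $\ka$ that is extremal for $\nu$, then $m_\nu=1$.
\end{enumerate}
\end{theo}

A term $\ka\ge_L\nu$ is extremal for $\nu$, as we may take $\zeta=\ka$. Thus in every product
\begin{equation}\label{eq:weak}
 c_\ka=1\quad\Longrightarrow\quad m_\nu=1\ \text{ for all }\nu\le_L\ka .
\end{equation}
If all terms have coefficient $1$, the theorem says that $\tg{\la}\tg{\mu}$ is the sum of the $\g{\nu}$ over the strong order ideal generated by the terms. With the Pieri rule and the rectangle property of $k$-Schur functions \cite{LM}, this gives both formulas \eqref{eq:Ta}.

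\begin{exam}
Let $k=2$, $\la=(1)$, $\mu=(2)$ and $\nu=(1,1)$. The only term is $(2,1)$, which is not weakly above $\nu$. Take $\zeta=(2,1,1)$, so that $w_\zeta=s_1s_2s_1s_0$ and $(i_1,i_2)=(2,1)$. The subset $\{1\}$ gives $(1,1,1)$, which is not a term, and $\{2\}$ gives the extremal term $(2,1)$.
\end{exam}

\begin{exam}
Let $k\ge6$ and $\la=\mu=(2,1)$. In this range both orders are containment. The term $321$ has coefficient $2$, and the terms $42$, $411$, $33$, $3111$, $222$, $2211$ have coefficient $1$. Every proper subpartition of $321$ lies in one of these six. So \eqref{eq:weak} determines the whole product: $m_{321}=2$, and $m_\nu=1$ for every other $\nu$ contained in a term.
\end{exam}

We turn to an arbitrary flag variety $X=G/P$; details of the notation are in Section \ref{sec:prel}. Let $\cX$ be the set of symbols $x=wt_d$ with $w\in W^P$ and $d\in H_2(X,\Z)$. The affine Weyl group acts on $\cX$, and each simple reflection $s_i$ changes the integer $\dim x=l(w)+\int_dc_1(X)$ by at most one. We call $i$ an \emph{ascent} of $x$ if $\dim s_ix=\dim x+1$. The steps from $x$ to $s_ix$ at ascents generate a partial order $\preceq_L$.

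Fix irreducible closed subvarieties $\Omega_1,\dots,\Omega_p$ of $X$, with $p\ge1$, and general points $a_1,\dots,a_p\in\A^1$. For general $g,g_1,\dots,g_p\in G$ let
\[
 Y_x=\{f\colon\PP^1\to X\text{ of degree }d\mid
 f(a_n)\in g_n\Omega_n\text{ for all }n,\ f(\infty)\in gBwP/P\}.
\]
This variety is empty or of pure dimension $e(x)=\dim x-\sum_n\codim\Omega_n$. When $e(y)=0$ we put $c_y=\#Y_y$, and call $y$ a \emph{term} if $c_y\neq0$. The $c_y$ are the coefficients of the small quantum product $[\Omega_1]*\dots*[\Omega_p]$.

\begin{defi}\label{def:ext}
Let $x\in\cX$. Choose $z\in\cX$ lying below $x$ and below some term for $\preceq_L$, and a chain of ascents
\[
 z=x_0,\ x_1,\ \dots,\ x_m=x,\qquad x_j=s_{i_j}x_{j-1}.
\]
A subset $J\subset[1,m]$ is \emph{admissible} if $|J|=-e(z)$ and $s_Jz$ is a term. If $J$ is the first admissible subset, the term $s_Jz$ is \emph{extremal for $x$}.
\end{defi}

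The central result of the paper is the following.

\begin{theo}\label{th:cover}
Let $x\in\cX$, and make any choice as in Definition \ref{def:ext}.
\begin{enumerate}
\item[\textup{(1)}] $Y_x$ is nonempty if and only if there is an admissible subset.
\item[\textup{(2)}] In that case let $y$ be the resulting extremal term. There is a rational map $Y_x\dashrightarrow\A^{e(x)}$ that is dominant on every component and has degree exactly $c_y$.
\end{enumerate}
In particular, $Y_x$ is irreducible and rational if $c_y=1$.
\end{theo}

Suppose that $p=2$ and that the $\Omega_n$ are Schubert varieties $X^u$ and $X^v$. Then $Y_x$ is dense in a Gromov--Witten variety $\GW_x$, and $m_x=\chi(\GW_x,\cO)$ is a $K$-theoretic Gromov--Witten invariant. The strong order on $\cX$, defined by the existence of curves joining two Schubert varieties, is written $\preceq$.

\begin{coro}\label{cor:K}
If one extremal term for $x$ has coefficient $1$, then $\GW_x$ is rational and $m_x=1$. If $X$ is minuscule, for instance a Grassmannian, this conclusion holds as soon as one term $y\preceq x$ has coefficient $1$.
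\end{coro}

The second assertion shows that on a minuscule variety it is enough to have $y\preceq x$. In Theorem \ref{th:cover} in general, extremality cannot be weakened in this way (Example \ref{ex:cubic}).

Our last theorem also applies to irrational $Y_x$. Define the Demazure action on $\cX$ by $\phi_i(x)=s_ix$ if $i$ is an ascent of $x$, and $\phi_i(x)=x$ otherwise.

\begin{theo}\label{th:red}
Let $y\in\cX$ be such that the coefficients of the terms $y'\succeq_Ly$ have greatest common divisor $1$. Let $i$ be an ascent of $y$ such that no term is $\succeq_Ls_iy$. Then, for every composite $\phi$ of maps $\phi_j$, the varieties $Y_{\phi(s_iy)}$ and $Y_{\phi(y)}$ are stably birational or both empty. For two Schubert varieties it follows that
\[
 m_{\phi(s_iy)}=m_{\phi(y)}.
\]
\end{theo}

These results fall short of a Littlewood--Richardson rule for all products $\tg{\la}\tg{\mu}$. They do not in general evaluate $m_x$ when every extremal coefficient exceeds $1$.

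The proofs combine two known ideas. One is to regard curves in $X$ as reductions of a general parabolic bundle, which can then be modified at a marked point, as in Belkale's work \cite{Be}. The other is to enlarge an irreducible variety along the fibers of $\PP^1$-bundles while recording degrees, as Richardson and Springer \cite{RS} and Brion \cite{Br} do in $G/B$. We apply the second idea to the loci of special bundles that admit a reduction of a given type.

Section \ref{sec:prel} fixes notation and states the results that we quote. Section \ref{sec:hecke} describes how the type of a reduction changes under a modification at $\infty$, and Section \ref{sec:fib} deduces how the varieties of reductions change. Theorems \ref{th:cover} and \ref{th:red} are proved in Section \ref{sec:proof}. Corollary \ref{cor:K} and Theorem \ref{th:A} are proved in Section \ref{sec:K}.

\section{Preliminaries}\label{sec:prel}

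Throughout, $G$ is a simple, simply connected complex group with subgroups $T\subset B\subset P$ as usual. Varieties are reduced but may be reducible.

\subsection{The set $\cX$ and its weak order}

Let $\Phi^+$ be the set of positive roots, $\theta$ the highest root, and $\Phi_P$ the root system of the Levi subgroup of $P$. The affine Weyl group $\Waf=W\ltimes Q^\vee$ has simple reflections $s_i$ for $i\in I=\{0,1,\dots,\operatorname{rank}G\}$, with $s_0=s_\theta t_{-\theta^\vee}$. We put $\bar\alpha_0=-\theta$, and $\bar\alpha_i=\alpha_i$ for $i\ne0$. Define
\[
 \cX=\Waf/(W_P\ltimes Q_P^\vee).
\]
Each element is uniquely of the form $x=wt_d$, with $w$ in the set $W^P$ of minimal coset representatives and $d\in Q^\vee/Q_P^\vee=H_2(X,\Z)$. We have
\begin{equation}\label{eq:dim}
 \dim x=\sum_{\alpha\in\Phi^+\setminus\Phi_P}\bigl(\langle\alpha,d\rangle+[w\alpha<0]\bigr),
\end{equation}
where the bracket is $1$ or $0$ according as the statement holds or not.

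Replacing $x$ by $s_ix$ raises the summand for $\alpha$ by one if $w\alpha=\bar\alpha_i$, lowers it by one if $w\alpha=-\bar\alpha_i$, and leaves it unchanged otherwise. For $i=0$ this follows from $s_0x=s_\theta w\,t_{d-w^{-1}\theta^\vee}$ and the fact that $\langle\beta,\theta^\vee\rangle\in\{0,1\}$ for positive roots $\beta\ne\theta$. So there are three cases.
\begin{itemize}
\item If $w^{-1}\bar\alpha_i\in\Phi^+\setminus\Phi_P$, then $i$ is an ascent of $x$.
\item If $-w^{-1}\bar\alpha_i\in\Phi^+\setminus\Phi_P$, then $i$ is an ascent of $s_ix$. We call it a \emph{descent} of $x$.
\item If $w^{-1}\bar\alpha_i\in\Phi_P$, then $s_ix=x$.
\end{itemize}
The translations $wt_d\mapsto wt_{d+d'}$ commute with the action of $\Waf$ and preserve ascents.

Let $\Wo$ be the set of minimal representatives of $\Waf/W$. It consists of the $wt_\beta$ with $\beta$ antidominant and $w\alpha_j>0$ whenever $\langle\alpha_j,\beta\rangle=0$. For $P=B$, every $x\in\Wo$ satisfies $\dim x=-l(x)$; see \cite[Section 3]{LS}. Any two elements of $\Wo$ have a common upper bound in $\Wo$ for $\le_L$ (\cite{Wa}; see also \cite[Lemma 3.1]{Ta}).

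\begin{lemm}\label{lem:weak}
\textup{(1)} Let $P=B$ and $x\in\Wo$. Then $z\preceq_Lx$ if and only if $z\in\Wo$ and $z\ge_Lx$.

\textup{(2)} For every $P$, any two elements of $\cX$ have a common lower bound for $\preceq_L$.
\end{lemm}

\begin{proof}
(1) Let $x=wt_\beta$. If $s_ix\notin\Wo$, then $s_ix=xs_j$ for some $j\neq0$, and
\[
 \dim xs_j-\dim x=l(ws_j)-l(w)-2\langle\alpha_j,\beta\rangle>0 .
\]
Hence descents never lead out of $\Wo$. The assertion follows because $\dim=-l$ on $\Wo$ and $\Wo$ is a lower ideal for $\le_L$.

(2) The projection $\Waf\to\cX$ sends an ascending step to an ascending step or an equality, so we may assume $P=B$. After a sufficiently antidominant translation both elements lie in $\Wo$, and (1) applies.
\end{proof}

\subsection{Quantum cohomology and quantum $K$-theory}\label{sec:QK}

Let $X_w=\overline{BwP/P}$ and $X^w=\overline{B^-wP/P}$, with structure sheaf classes $\cO_w$ and $\cO^w$. For $y=wt_d$ put $\sigma^y=q^d[X^w]$ and $\cO^y=q^d\cO^w$. By \cite[Section 10]{FP},
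\[
 [\Omega_1]*\dots*[\Omega_p]=\sum_{e(y)=0}c_y\,\sigma^y .
\]
Quantum products of Schubert classes are nonzero \cite{FW} and have nonnegative coefficients, so there is at least one term. By Lemma \ref{lem:weak}(2), the element $z$ in Definition \ref{def:ext} always exists.

For $u,v\in W^P$, $x=wt_d$ and general $g_1,g_2,g\in G$, let
\[
 \GW_x=\mathrm{ev}_1^{-1}(g_1X^u)\cap\mathrm{ev}_2^{-1}(g_2X^v)\cap\mathrm{ev}_3^{-1}(gX_w)\subset\overline{M}_{0,3}(X,d).
\]
By Kleiman's theorem it contains $Y_x$ as a dense open subset. It has rational singularities, and $m_x=\chi(\GW_x,\cO)$ is the invariant $I_d(\cO^u,\cO^v,\cO_w)$; see \cite[Section 4]{BM} and \cite[Sections 2--3]{BCMP}. Consequently:
\begin{equation}\label{eq:birat}
 \text{$m_x$ depends only on the stable birational class of $Y_x$, and $m_x=1$ if $Y_x$ is rational.}
\end{equation}

The two-point invariant $I_d(\cO^{w'},\cO_w)$ is $1$ if some stable map of degree $d$ joins $X^{w'}$ to $X_w$, and is $0$ otherwise \cite{BCLM}. We define
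\[
 w't_{d'}\preceq wt_d\iff I_{d-d'}(\cO^{w'},\cO_w)=1 .
\]
The quantum $K$-product $\cO^u\star\cO^v=\sum_yN_y\cO^y$ is characterized by
$\sum_dq^dI_d(\cO^u\star\cO^v,\cO_w)=\sum_dq^dI_d(\cO^u,\cO^v,\cO_w)$
for all $w$. In our notation this reads
\begin{equation}\label{eq:mN}
 m_x=\sum_{y\preceq x}N_y .
\end{equation}

\subsection{The Peterson isomorphisms}

Let $G=SL_{k+1}$ and $P=B$, so that $\cX=\Waf$ and $\Wo=\{w_\la\mid\la\in\Pk\}$. We use the following theorem; see \cite{La08,LS} for cohomology and \cite{LSS,LLMS,Ka} for $K$-theory.

\begin{theo}\label{th:Pet}
The linear maps $\ks{\la}\mapsto\sigma^{w_\la}$ and $\tg{\la}\mapsto\cO^{w_\la}$ are ring homomorphisms from $\Z[h_1,\dots,h_k]$ to the quantum cohomology and the quantum $K$-theory of $G/B$, with the quantum parameters inverted.
\end{theo}

\section{Properties of modifications at infinity}\label{sec:hecke}

\subsection{Bundles and reductions}

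Let $\fB$ be the algebraic stack of $G$-bundles $\mathcal E$ on $\PP^1$ with a trivialization of each fiber $\mathcal E_{a_n}$ and a reduction of $\mathcal E_\infty$ to $B$. It is smooth, irreducible and locally of finite type. A section $\sigma$ of $\mathcal E/P$ has a degree $d$, and $\sigma(\infty)$ lies in the Schubert cell of some $w\in W^P$ with respect to the reduction at $\infty$. We call $wt_d\in\cX$ the \emph{type} of $\sigma$.

Let $\fY_x$ be the reduced stack of pairs $(b,\sigma)$, where $b\in\fB$ and $\sigma$ is a section of type $x$ with $\sigma(a_n)\in\Omega_n$ for all $n$. The projection $f_x\colon\fY_x\to\fB$ is representable and of finite type. For a scheme $S$ over $\fB$ we write $Y_x(S)=(\fY_x\times_\fB S)_{\mathrm{red}}$. The trivial bundles form a dense open substack of $\fB$, so $Y_x(b)=Y_x$ for general $b\in\fB(\C)$.

\begin{lemm}\label{lem:irr}
For every $x\in\cX$, the stack $\fY_x$ is irreducible of dimension $\dim\fB+e(x)$.
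\end{lemm}

\begin{proof}
A pair $(\mathcal E,\sigma)$ of degree $d$ is a $P$-bundle of degree $d$. The stack of such bundles is smooth and connected, since the components of $\mathrm{Bun}_P$ are indexed by $\pi_1(P)=Q^\vee/Q^\vee_P$ \cite{DS}. By Riemann--Roch its dimension is $\dim\mathrm{Bun}_G+\dim X+\int_dc_1(X)$. Over it, $\fY_x$ is a fiber bundle with the irreducible fiber
\[
 Pw^{-1}B/B\times\prod_n\{g\in G\mid gP\in\Omega_n\},
\]
whose codimension in $G/B\times G^p$ is $\dim X-l(w)+\sum_n\codim\Omega_n$.
\end{proof}

Note that $d$ need not be effective. Let $\cZ_x\subset\fB$ be the reduced closure of the image of $f_x$. It is irreducible, and $Y_x\ne\varnothing$ if and only if $\cZ_x=\fB$. Over a dense open substack of $\cZ_x$, the fibers of $f_x$ have pure dimension
\begin{equation}\label{eq:eps}
 \eps(x)=e(x)+\codim\cZ_x .
\end{equation}

\subsection{Change of type along a line}

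Let $\tau$ be a coordinate at $\infty$, and let $\mathbf I\subset G[[\tau]]$ be the Iwahori subgroup lying over $B$. For $i\in I$ let $\mathbf P_i\supset\mathbf I$ be the minimal parahoric subgroup. Replacing the level $\mathbf I$ at $\infty$ by $\mathbf P_i$ gives a morphism of algebraic stacks
\[
 \pi_i\colon\fB\to\fB_i
\]
that is representable, smooth and proper, with geometric fibers $\PP^1$; see \cite{He}.

For a field $K\supset\C$ and $b\in\fB(K)$, let $\Lambda_b$ be the fiber of $\pi_i$ through $b$, which we call an \emph{$i$-line}. It has the rational point $b$, so $\Lambda_b\cong\PP^1_K$. All bundles in the family $\Lambda_b$ are identified over $\A^1$, together with their trivializations at the $a_n$. A section of $\mathcal E/P$ over $\A^1$ extends uniquely to $\PP^1$ in each of them, and so it has a type at each point of $\Lambda_b$.

\begin{lemm}\label{lem:line}
Let $K$ be algebraically closed, and let $\sigma$ have type $x$ at $b\in\fB(K)$. If $i$ is not a descent of $x$, then $\sigma$ has type $s_ix$ at every point of $\Lambda_b\setminus\{b\}$. If $i$ is a descent of $x$, then $\sigma$ has type $s_ix$ at exactly one point of $\Lambda_b$, and type $x$ at all the others.
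\end{lemm}

\begin{proof}
A $P$-bundle on $\A^1_K$ is trivial, so we may trivialize $\mathcal E$ over $\A^1$ in such a way that $\sigma$ is the constant section $P$. The structure at $\infty$ is then a coset $\mathbf Ih$ of transition functions $h\in G(K((\tau)))$. The points of $\Lambda_b$ are the cosets contained in $\mathbf P_ih$.

Let $P^0$ be the group of elements of $P(K((\tau)))$ on which every character of $P$ has valuation $0$. By the Iwasawa and Bruhat decompositions, $h\in\mathbf I\,\dot w\tau^{-d}P^0$ for some $w$ and $d$. Near $\infty$ the section is $hP$, so its value at $\infty$ lies in the cell of $w$. Let $\omega$ be a dominant character of $P$ and $v_\omega$ a vector of highest weight $\omega$. Then $hv_\omega$ has a pole of order $\langle\omega,d\rangle$ at $\infty$, so $\sigma$ has degree $d$. Thus $\sigma$ has type $x=wt_d$ exactly when
\[
 h\in\mathbf I\dot xP^0,\qquad\text{where }\dot x=\dot w\tau^{-d}.
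\]

With this convention $\dot s_0=\dot s_\theta\tau^{\theta^\vee}$, and for every $i$ we have
\[
 \mathbf P_i=\mathbf I\sqcup\bigsqcup_{c\in K}\mathbf I\dot s_iu_i(c),
\]
where $u_i(c)$ is a $K((\tau))$-point of the root subgroup of $\bar\alpha_i$. Suppose that $i$ is not a descent of $x$. Then $w^{-1}\bar\alpha_i$ is a root of $P$, so $\dot x^{-1}u_i(c)\dot x\in P^0$. Therefore $\dot s_iu_i(c)\dot x\in\dot s_i\dot xP^0$, which is the first assertion.

If $i$ is a descent of $x$, the point with $c=0$ has type $s_ix$. Apply the first assertion at that point.
\end{proof}

For an irreducible closed substack $\cZ\subset\fB$ put $\cZ^i=\pi_i^{-1}\pi_i(\cZ)$, which is again closed and irreducible. If $\cZ^i\ne\cZ$, then $\dim\cZ^i=\dim\cZ+1$ and $\cZ\to\pi_i(\cZ)$ is generically finite. In that case we denote its degree by $\deg_i\cZ$.

\begin{lemm}\label{lem:Z}
\textup{(1)} $\cZ_x^i=\cZ_{\phi_i(x)}$ for all $x$ and $i$.

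\textup{(2)} If $\cZ_x^i=\cZ_x$ for all $i\in I$, then $\cZ_x=\fB$.
\end{lemm}

\begin{proof}
(1) Suppose that $i$ is not a descent of $x$. By Lemma \ref{lem:line}, the image of $f_{s_ix}$ lies in the union of the $i$-lines meeting the image of $f_x$, and misses at most one point of each. Since $\pi_i$ is open and closed, taking closures gives $\cZ_{s_ix}=\cZ_x^i$. If $i$ is a descent, this shows that $\cZ_x=\cZ_{s_ix}^i$ is already a union of $i$-lines.

(2) Every $G$-bundle on $\A^1_\C$ is trivial. Evaluation at $a_1,\dots,a_p$ maps $G(\A^1)$ onto $G^p$, because $G$ is generated by root subgroups. Hence any two complex points of $\fB$ are isomorphic over $\A^1$, and they differ only in the coset $\mathbf Ih$. The groups $\mathbf P_i$ generate $G(\C((\tau)))$, so the two points are joined by a chain of lines.
\end{proof}

\section{Properties of the varieties of reductions}\label{sec:fib}

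A statement holds \emph{for general $b$ in $\cZ$} if there is a dense open substack $\cU\subset\cZ$ such that it holds for all fields $K\supset\C$ and all $b\in\cU(K)$. We need fields that are not algebraically closed, because the induction passes to the generic point of a line. For a $K$-variety $Y$, let $R(Y)$ be the product of the function fields of its components.

\subsection{Function fields}

We use two standard facts.
\begin{itemize}
\item[(F1)] Let $\mathfrak W\to\cZ$ be a dominant representable morphism of finite type between integral stacks, and let $\mathfrak W'\subset\mathfrak W$ be dense and open. The general fiber has pure dimension $\dim\mathfrak W-\dim\cZ$, and it meets $\mathfrak W'$ in a dense subset.
\item[(F2)] In characteristic zero, a morphism of equidimensional $K$-varieties that is bijective on geometric points is birational. So is a bijection whose graph is closed and defined over $K$.
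\end{itemize}
All bijections below match sections that agree over $\A^1$. This is a closed condition defined over $K$.

\begin{prop}\label{prop:R}
Let $x\in\cX$, $i\in I$, and let $\cU\subset\cZ_x$ be dense and open. For general $b$ in $\cZ_x^i$, the generic points $\eta_1,\dots,\eta_n$ of $\Lambda_b\cap\cZ_x$ lie in $\cU$, and there is an isomorphism of $K$-algebras
\[
 \prod_jR(Y_x(\eta_j))\cong
 \begin{cases}
  R(Y_{s_ix}(b))&\text{if $i$ is an ascent of $x$,}\\
  R(Y_x(b)\times\A^1)&\text{otherwise.}
 \end{cases}
\]
\end{prop}

\begin{proof}
Shrink $\cU$ so that $f_x$ is flat over it. The stacks $\cZ_x\times_{\fB_i}\fB$ and $\mathfrak W=\fY_x\times_{\fB_i}\fB$ are $\PP^1$-bundles over integral stacks, and hence integral. Both dominate $\cZ_x^i$ through the second projection, with fibers $\Lambda_b\cap\cZ_x$ and $Y_x(\Lambda_b)$.

Apply (F1) to the preimages of $\cU$ under the first projections. For general $b$, the $\eta_j$ lie in $\cU$, and $Y_x(\Lambda_b)$ is equidimensional with $Y_x(\Lambda_b\cap\cU)$ dense in it. By flatness its generic points lie over the $\eta_j$. Hence
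\[
 R(Y_x(\Lambda_b))=\prod_jR(Y_x(\eta_j)).
\]

Suppose that $i$ is an ascent. Applying (F1) to the complement of the diagonal section of $\mathfrak W\to\fY_x$, we see that $Y_x(\Lambda_b\setminus\{b\})$ is dense in $Y_x(\Lambda_b)$. By Lemma \ref{lem:line} it is in bijection with $Y_{s_ix}(b)$, which is equidimensional for general $b$ in $\cZ_x^i=\cZ_{s_ix}$. Now use (F2).

Suppose that $i$ is not an ascent, so that $\cZ^i_x=\cZ_x$. For general $b$, both $Y_x(\Lambda_b)$ and $Y_x(b)\times\Lambda_b$ have pure dimension $\eps(x)+1$. Both contain the set of pairs $(\sigma,b')$ such that $\sigma$ has type $x$ at $b$ and at $b'$. If $s_ix=x$, this set is the whole of both, by Lemma \ref{lem:line}.

If $i$ is a descent, the complement of this set in $Y_x(b)\times\Lambda_b$ has one point for each $\sigma$. Its complement in $Y_x(\Lambda_b)$ is in bijection with $Y_{s_ix}(b)\times(\Lambda_b\setminus\{b\})$. Since $\fY_{s_ix}$ maps to $\cZ_x$ and has dimension $\dim\fY_x-1$, the variety $Y_{s_ix}(b)$ is empty or of dimension less than $\eps(x)$ for general $b$. So both complements have dimension at most $\eps(x)$, and (F2) applies to dense open subsets.
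\end{proof}

\subsection{Numbers of sheets}

We say that $x$ \emph{admits $n$ sheets} if, for general $b$ in $\cZ_x$, the $K$-algebra $R(Y_x(b))$ has dimension $n$ over a subfield $K(\xi_1,\dots,\xi_{\eps(x)})$ that is purely transcendental over $K$. Equivalently, $Y_x(b)$ has a rational map of degree $n$ to $\A_K^{\eps(x)}$ that is dominant on every component.

If $\eps(x)=0$, then $x$ admits exactly one number of sheets, namely the degree of $\fY_x\to\cZ_x$. We denote it by $n(x)$. For a term $y$ we have $\eps(y)=0$ and $n(y)=c_y$.

\begin{prop}\label{prop:sheets}
Let $i$ be an ascent of $x$, and suppose that $x$ admits $n$ sheets.
\begin{enumerate}
\item[\textup{(1)}] If $\cZ_x^i=\cZ_x$, then $\eps(s_ix)=\eps(x)+1$ and $s_ix$ admits $n$ sheets.
\item[\textup{(2)}] If $\cZ_x^i\ne\cZ_x$, then $\eps(s_ix)=\eps(x)$ and $s_ix$ admits $n\deg_i\cZ_x$ sheets.
\end{enumerate}
\end{prop}

\begin{proof}
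The values of $\eps$ follow from \eqref{eq:eps} and Lemma \ref{lem:Z}. Let $\cU\subset\cZ_x$ be a dense open substack on which the hypothesis holds, and apply Proposition \ref{prop:R}. Let $K_j$ be the residue field of $\eta_j$. Then $R(Y_{s_ix}(b))$ is a product of algebras of dimension $n$ over the fields $K_j(\xi_1,\dots,\xi_{\eps(x)})$.

In case (1) the only $\eta_j$ is the generic point of $\Lambda_b\cong\PP^1_K$, so $K_1=K(\xi_0)$. In case (2) the $K_j$ are finite over $K$, and $\sum_j[K_j:K]=\deg_i\cZ_x$ for general $b$. The product then has dimension $n\deg_i\cZ_x$ over the diagonal copy of $K(\xi_1,\dots,\xi_{\eps(x)})$.
\end{proof}

\begin{coro}\label{cor:finite}
We have $\eps(z)=0$ if and only if $z\preceq_Ly$ for some term $y$. In that case $n(z)$ divides $c_y$ for every term $y\succeq_Lz$.
\end{coro}

\begin{proof}
By Proposition \ref{prop:sheets}, $\eps$ does not decrease along a chain of ascents. So it vanishes along any chain ending at a term $y$. All steps of such a chain are of kind (2), and hence $n(z)$ divides $n(y)=c_y$.

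Conversely, let $\eps(z)=0$. If $\cZ_z=\fB$, then $z$ is a term. Otherwise Lemma \ref{lem:Z} provides $i$ with $\cZ_z^i\ne\cZ_z$ and shows that $i$ is an ascent. Then $\eps(s_iz)=0$, and we conclude by induction on $\codim\cZ_z$.
\end{proof}

\section{Proof of the covering theorem and the reduction formula}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:cover}}

Along the chain from $z$ to $x$, some steps enlarge the locus $\cZ$ and multiply the number of sheets. The others add a parameter and keep the number of sheets. We shall show that omitting the latter steps leads to the extremal term.

Put $\cZ_j=\cZ_{x_j}$, so that $\cZ_j=\cZ_{j-1}^{i_j}$. By Corollary \ref{cor:finite} we have $\eps(z)=0$, and so $\codim\cZ_0=-e(z)$. Define
\[
 J_0=\{j\in[1,m]\mid\cZ_j\ne\cZ_{j-1}\},\qquad
 n_j=n(z)\prod_{h\in J_0\cap[1,j]}\deg_{i_h}\cZ_{h-1},\qquad
 y_j=s_{J_0\cap[1,j]}\,z .
\]

\medskip\noindent\textit{Step 1.}
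By Proposition \ref{prop:sheets} and induction, $x_j$ admits $n_j$ sheets.

\medskip\noindent\textit{Step 2.}
We claim that
\[
 \cZ_{y_j}=\cZ_j,\qquad\eps(y_j)=0,\qquad n(y_j)=n_j .
\]
This holds for $j=0$, and nothing changes at an index $j\notin J_0$. Let $j\in J_0$. By induction $\cZ_{y_{j-1}}=\cZ_{j-1}$, which is not a union of $i_j$-lines. By Lemma \ref{lem:Z}(1), $i_j$ is therefore an ascent of $y_{j-1}$, and $\cZ_{y_j}=\cZ_j$. Proposition \ref{prop:sheets}(2) gives the other two equalities. The factor $\deg_{i_j}\cZ_{j-1}$ is the same as in Step 1, since it depends only on the locus.

\medskip\noindent\textit{Step 3.}
Suppose that $Y_x\ne\varnothing$, that is, $\cZ_m=\fB$. Then $|J_0|=\codim\cZ_0=-e(z)$. By Step 2, $y_m=s_{J_0}z$ is a term with coefficient $n_m$. So $J_0$ is admissible. By Step 1, $Y_x$ has a rational map of degree $c_{y_m}$ to $\A^{e(x)}$ that is dominant on every component.

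\medskip\noindent\textit{Step 4.}
Let $J$ be any admissible subset, and put $y'_j=s_{J\cap[1,j]}z$. Since $\dim y'_m-\dim z=|J|$, each $i_j$ with $j\in J$ is an ascent of $y'_{j-1}$. Lemma \ref{lem:Z}(1) and induction give $\cZ_{y'_j}\subset\cZ_j$. As $\cZ_{y'_m}=\fB$, we get $\cZ_m=\fB$. Together with Step 3 this proves (1).

It remains to show that $J_0$ precedes $J$ when $J\neq J_0$. The codimension of $\cZ_{y'_j}$ falls from $|J|$ to $0$, by at most one at each $j\in J$. Hence it falls at every $j\in J$. Let $j$ be the least element of the symmetric difference of $J$ and $J_0$. Then $y'_{j-1}=y_{j-1}$, so $\cZ_{y'_{j-1}}=\cZ_{j-1}$. If $j$ were in $J$, we would have $\cZ_{j-1}^{i_j}\ne\cZ_{j-1}$, and $j$ would also lie in $J_0$. So $j\in J_0\setminus J$. Thus $y_m$ is the extremal term, and Step 3 proves (2).
\qed

\begin{exam}\label{ex:cubic}
Let $X$ be the variety of pairs $(o,\ell)$, where $o$ is a point on a line $\ell$ in $\PP^2$. Let $p=1$, and let $\Omega_1$ be a general divisor of degree $1$ in $o$ and degree $2$ in $\ell$. Take $x$ of degree $0$ with Schubert variety $\{o\in L\}$, for a fixed line $L$. This surface contains the two Schubert curves $\{\ell=L\}$ and $\{o=o_0\}$. They give terms $\preceq x$ with coefficients $1$ and $2$.

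Substituting $o=\ell\cap L$ shows that $Y_x$ is birational to a plane cubic $\ell_2Q_1(\ell)=\ell_1Q_2(\ell)$, with general quadratic forms $Q_1,Q_2$. This curve has genus one. The extremal term is the one with coefficient $2$.
\end{exam}

\subsection{Proof of Theorem \ref{th:red}}

Write $x\sim x'$ if $\cZ_x=\cZ_{x'}$ and there are integers $r,r'\ge0$ such that
\[
 R(Y_x(b)\times\A^r)\cong R(Y_{x'}(b)\times\A^{r'})
\]
as $K$-algebras, for general $b$ in this locus.

Suppose that $x\sim x'$ and let $j\in I$. By Lemma \ref{lem:Z}(1), $\cZ_{\phi_j(x)}=\cZ_{\phi_j(x')}$. Apply Proposition \ref{prop:R} to both $x$ and $x'$, with $\cU$ a dense open substack on which the displayed isomorphisms exist. The points $\eta_1,\dots,\eta_n$ are the same for $x$ and $x'$. Taking the product of the isomorphisms at these points gives $\phi_j(x)\sim\phi_j(x')$.

Now let $y$ and $i$ be as in the theorem. By Corollary \ref{cor:finite} we have $\eps(y)=0$, $n(y)=1$ and $\eps(s_iy)\ne0$. So we are in case (1) of Proposition \ref{prop:sheets}. Thus $\cZ_{s_iy}=\cZ_y$, and for general $b$ we have $R(Y_y(b))=K$ and $R(Y_{s_iy}(b))\cong K(\xi_0)$. Hence $s_iy\sim y$, and so $\phi(s_iy)\sim\phi(y)$.

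If the common locus of these two elements is $\fB$, the two varieties are stably birational. Otherwise both are empty. The equality of invariants follows from \eqref{eq:birat}.
\qed

\section{Proof of the formulas in $K$-theory}\label{sec:K}

Theorem \ref{th:cover}(1) also describes the strong order on $\cX$.

\begin{lemm}\label{lem:subword}
Let $z\preceq_Lx$ and $z\preceq_Ly$, and fix a chain of ascents from $z$ to $x$. Then $y\preceq x$ if and only if $y=s_Jz$ for a subset $J$ of size $\dim y-\dim z$.
\end{lemm}

\begin{proof}
After a translation we may assume that $y=w't_0$. Apply Theorem \ref{th:cover}(1) with $p=1$ and $\Omega_1=X^{w'}$, for which $y$ is the only term. By Kleiman's theorem, the stable maps joining general translates of $X^{w'}$ and $X_w$ include a dense set of maps with irreducible domain that meet the open cell of $X_w$. So $Y_x\ne\varnothing$ if and only if $y\preceq x$.
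\end{proof}

It follows that every extremal term for $x$ is $\preceq x$. Conversely, if some term $y$ is $\preceq x$, then choosing $z$ below $x$ and $y$ shows that $Y_x\neq\varnothing$. In that case every choice in Definition \ref{def:ext} gives an extremal term.

\begin{proof}[Proof of Corollary \ref{cor:K}]
The first assertion follows from Theorem \ref{th:cover} and \eqref{eq:birat}. A term $y\preceq_Lx$ is extremal for $x$, as we may take $z=y$. So it is enough to show that $y\preceq x$ implies $y\preceq_Lx$ when $P$ corresponds to a minuscule weight $\varpi$.

Let $\delta$ be the null root and $\alpha_0=\delta-\theta$. Extend the invariant form so that $\delta$ spans its radical. The map
\[
 \wt(wt_d)=w\varpi-\langle\varpi,d\rangle\delta
\]
is injective on $\cX$, and all its values have the same nonzero norm. An index $i$ is an ascent of $y$ exactly when $(\wt y,\alpha_i)>0$, and then $\wt(s_iy)=\wt y-\alpha_i$. By Lemmas \ref{lem:weak}(2) and \ref{lem:subword}, $y\preceq x$ implies that $\beta=\wt y-\wt x$ is a nonnegative integer combination of the $\alpha_i$.

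We show by induction on the height of $\beta$ that this condition implies $y\preceq_Lx$. If $\beta=0$, then $y=x$. Otherwise it suffices to find an ascent of $y$ in the support of $\beta$. Equality of norms gives $2(\wt y,\beta)=(\beta,\beta)\ge0$. If this number is positive, such an ascent exists. If it is zero, then $\beta$ is a multiple of $\delta$ and has full support. In that case the numbers $(\wt y,\alpha_i)$ are not all zero and have a vanishing combination with positive coefficients, so one of them is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $G=SL_{k+1}$ and $P=B$. We first show that, for $\eta,\nu\in\Pk$,
\begin{equation}\label{eq:opp}
 w_\eta\preceq w_\nu\iff\nu\le\eta .
\end{equation}
Choose $z\in\Wo$ with $z\ge_Lw_\eta$ and $z\ge_Lw_\nu$. By Lemma \ref{lem:weak}(1), a chain of ascents from $z$ to $w_\nu$ is the same as a reduced word for $w_\nu z^{-1}$, and $\dim w_\eta-\dim z=l(w_\eta z^{-1})$. By Lemma \ref{lem:subword} and the subword property, $w_\eta\preceq w_\nu$ is equivalent to $w_\eta z^{-1}\le w_\nu z^{-1}$. The map $w\mapsto zw^{-1}$ is an anti-isomorphism of the strong order from $[e,z]_L$ onto its image \cite[Proposition 3.12(1)]{Ta}. This proves \eqref{eq:opp}.

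Write $w_\la=ut_\beta$ and $w_\mu=vt_\gamma$. Take $\Omega_1=X^u$ and $\Omega_2=X^v$, and put $\hat\eta=w_\eta t_{-\beta-\gamma}$ for $\eta\in\Pk$. By Theorem \ref{th:Pet}, the terms of $[X^u]*[X^v]$ are the $\hat\ka$ with $c_\ka\ne0$, and $c_{\hat\ka}=c_\ka$. By the same theorem, $N_y$ vanishes unless $y=\hat\eta$ for some $\eta$, and
\[
 \tg{\la}\tg{\mu}=\sum_\eta N_{\hat\eta}\,\tg{\eta}.
\]
Using \eqref{eq:opp} and \eqref{eq:mN}, we obtain
\[
 m_\nu=\sum_{\eta\ge\nu}N_{\hat\eta}=\sum_{y\preceq\hat\nu}N_y=m_{\hat\nu}.
\]
By Lemma \ref{lem:weak}(1), Definition \ref{def:A} for $\nu$ is Definition \ref{def:ext} for $\hat\nu$, with $z=\hat\zeta$. Part (1) now follows from Theorem \ref{th:cover}(1), the remarks after Lemma \ref{lem:subword}, and \eqref{eq:opp}. Part (2) follows from Corollary \ref{cor:K}.
\end{proof}

\end{document}
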